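\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}

\newcommand{\riem}{\Sigma}
\newcommand{\Rs}{\mathscr{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Abar}[1]{\overline{\mathcal{A}(#1)}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\T}{\mathbf{T}_{1,2}}
\newcommand{\Sbar}{\overline{\mathbf{S}}_1}
\newcommand{\Rbar}{\overline{\mathbf{R}}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\oeta}{\overline{\eta}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Index}{Index}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[An exact sequence for the Schiffer operator]{An exact sequence for the
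Schiffer operator: short proofs of the isomorphism and index theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Schiffer operator of a compact Riemann surface cut along
quasicircles into two possibly disconnected pieces. This operator takes $L^2$
anti-holomorphic one-forms on the first piece to holomorphic one-forms on the
second. Schippers and Staubach determined its kernel, image and Fredholm index
by means of a theory of boundary values and Cauchy integrals on quasicircles.

We obtain their theorems from one exact sequence, whose proof rests on the Hodge
decomposition and on reflection in a collar. No connectivity assumption is
needed, and the index is always half the difference of the Euler characteristics
of the pieces. We also answer a question of theirs, by showing that the
dimensions of the kernel and cokernel are not topological invariants.
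\end{abstract}

\maketitle

\section{Introduction}

\subsection{Literature and statement of results}

Let a compact Riemann surface $\Rs$ of genus $g$ be cut along $n$ disjoint
quasicircles into open sets $\riem_1$ and $\riem_2$. Write $\A(U)$ for the space
of $L^2$ holomorphic one-forms on $U$, and $\mathscr{G}$ for Green's function of
$\Rs$. The subject of this paper is the Schiffer operator
\begin{align*}
 \T:\Abar{\riem_1}&\rightarrow \A(\riem_2)\\
 \oa&\mapsto \frac{1}{\pi i}\iint_{\riem_1}
 \partial_z\partial_w\mathscr{G}(w;z,q)\wedge_w\overline{\alpha(w)},
\end{align*}
which has its origin in the work of S.~Bergman and M.~Schiffer on kernel
functions \cite{BS}.

For a single Jordan curve on the sphere, V.~Napalkov and R.~Yulmukhametov
\cite{NY} proved that invertibility of $\T$ characterizes quasicircles.
S.~Merenkov \cite{Mer} also proved invertibility for quasicircles, in terms of
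the Cauchy transform. In higher genus $\T$ need not be invertible, but a
restriction of it is an isomorphism onto the exact forms. This was shown for one
curve by E.~Schippers and W.~Staubach \cite{SSPlemelj}, and for $\riem_1$ a union
of disks by M.~Shirazi \cite{Shirazi,SSS}.

The general results are due to Schippers and Staubach \cite{SS}; see also
\cite{SSlong}. Assuming that $\riem_2$ is connected, they prove the following.
\begin{enumerate}
\item[(a)] $\T$ maps the forms orthogonal on $\riem_1$ to $\Abar{\Rs}$
isomorphically onto the exact forms in $\A(\riem_2)$. The inverse is given by
``overfare'', the passage to the harmonic function with the same boundary values
on the other side of the curves \cite[Corollary 4.13]{SS}.
\item[(b)] The image of $\T$ consists of the forms which are cohomologous on
$\riem_2$ to an element of $\Abar{\Rs}$. The kernel is isomorphic to an explicit
finite-dimensional space $\overline{W}_1$ \cite[Theorem 4.16]{SS}.
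\item[(c)] The index of $\T$ is $g_1-g_2$ if $\riem_1$ is also connected, where
$g_k$ is the genus of $\riem_k$. It is $1-n-g$ if $\riem_1$ consists of $n$ disks
\cite[Theorems 4.20 and 4.22]{SS}.
\end{enumerate}
Their proof takes place on the curves, which need not be rectifiable. A Cauchy
integral is defined as a limit over approximating curves. The limits from the two
sides are compared, and a jump formula is established, using the anchor lemmas,
density theorems, and bounds for the bounce and overfare operators from
\cite{SSOverfare}. The index is then found with the help of adjoint identities
and a count of periods.

We give a proof in which nothing is integrated over the curves or over
approximations to them. Extend $\oa$ by zero, and take its Hodge decomposition
$\oa=\dbar u+\oeta$ on $\Rs$. Then $\T\oa=-\partial u$ on $\riem_2$. Keeping track
of $\oeta$ together with $\T\oa$ leads directly to the exact sequence
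\[
 0\rightarrow H^0(\riem_2)/\mathbb{C}\rightarrow\Abar{\riem_1}\rightarrow
 \A(\riem_2)\oplus\Abar{\Rs}\rightarrow H^1(\riem_2)\rightarrow 0 .
\]
The isomorphism, the kernel, the image and the index can all be read off from it.
Boundary values appear only afterwards, in a short verification that our inverse
is the one in (a). No result of \cite{SS} or \cite{SSOverfare} is used. Since the
sequence holds without connectivity assumptions, the two formulas in (c) become
cases of
\[
 \Index(\T)=\tfrac12\left(\chi(\riem_2)-\chi(\riem_1)\right).
\]
It is asked in \cite[Section 4.3]{SS} whether the dimensions of the kernel and
cokernel are themselves topological invariants. We show by an example in genus
three that they are not.

The individual tools are known. The relation $\T\oa=-\partial u$ is the basic
property of the Beurling transform, carried over to $\Rs$. Merenkov's planar proof
already combines that transform with quasiconformal reflection. The consequence
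that $\T\oa+\oeta$ is exact is part of \cite[Theorem 4.7]{SS}. Extension of
Sobolev functions across a quasicircle goes back to V.~Gol'dshtein, T.~Latfullin
and S.~Vodop'yanov \cite{GLV}; see also P.~Jones \cite{Jones}. The description of
the orthogonal complement of a Bergman space which we use is commonly called
Havin's lemma. We prove these facts in the form needed. Closest in method is the
work of D.~Chakrabarti and P.~Harrington \cite{CH}, who obtain exact sequences for
domains with holes in $\mathbb{C}^n$ by applying $\dbar$ to a Sobolev extension.
Our contribution is the sequence above and the observation that it contains
(a)--(c).

\subsection{Outline}

Section \ref{se:prelim} contains two lemmas on Sobolev functions. In Section
\ref{se:Schiffer} we express the Schiffer operator through the Hodge
decomposition and construct preimages. In Section \ref{se:main} we prove that the
sequence is exact, deduce (a)--(c), and give the example.

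\subsection{Standing assumptions}

Throughout the paper,
\begin{enumerate}
\item $\Rs$ is a compact connected Riemann surface of genus $g\geq0$;
\item $\Gamma$ is the union of $n\geq1$ disjoint quasicircles
$\Gamma_1,\ldots,\Gamma_n$ in $\Rs$;
\item $\Rs\setminus\Gamma$ is the disjoint union of open sets $\riem_1$ and
$\riem_2$, and each $\Gamma_j$ has $\riem_1$ on one side and $\riem_2$ on the
other.
\end{enumerate}
Here a quasicircle is a curve which, in some conformal chart defined on a
neighbourhood of it, is the image of the unit circle $\mathbb{S}^1$ under a
quasiconformal map of the plane. This is the setting of \cite{SS}. Every
statement below remains true after complex conjugation, and after exchanging the
indices $1$ and $2$.

\section{Preliminaries}\label{se:prelim}

\subsection{Spaces of functions and forms}

For an open set $U$, let $L^2(U)$ be the Hilbert space of one-forms with inner
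product $(\omega_1,\omega_2)=\iint_U\omega_1\wedge\ast\overline{\omega_2}$. Its
subspaces of forms of type $(0,1)$, of holomorphic forms, and of exact
holomorphic forms are denoted by $L^2_{0,1}(U)$, $\A(U)$ and $\A^{\mathrm e}(U)$.
Forms on $\riem_k$ are regarded as forms on $\Rs$ by extending them by zero. The
symbol $H^k(U)$ always means de Rham cohomology with complex coefficients. We set
\[
 \E(U)=\{f\in W^{1,2}_{\mathrm{loc}}(U): df\in L^2(U)\},\qquad
 \E_0=\{u\in\E(\Rs): u=0\text{ on }\riem_2\}.
\]

We use the following textbook facts; for the third see \cite[Chapter 3]{AIM}.
\begin{enumerate}
\item[(F1)] \emph{Weyl's lemma.} A weakly closed $L^2$ form of type $(1,0)$ is
holomorphic, and one of type $(0,1)$ is anti-holomorphic. A function $u$ is smooth
wherever $\dbar u$ is.
\item[(F2)] \emph{Poincar\'e's inequality.} If $U$ is $\Rs$ or a round annulus,
then $\E(U)=W^{1,2}(U)$. For functions on $\Rs$ with mean zero over a fixed
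non-empty open set, $\|du\|$ is equivalent to the Sobolev norm.
\item[(F3)] A $K$-quasiconformal homeomorphism $\phi:U\rightarrow V$ preserves
sets of area zero. Composition with $\phi$ maps $\E(V)$ onto $\E(U)$, and changes
$\|df\|^2$ by a factor between $1/K$ and $K$.
\end{enumerate}

\subsection{Collars of quasicircles}

Let $\mathbb{A}=\{1/r<|\zeta|<r\}$, and let $\mathbb{A}^-$ and $\mathbb{A}^+$ be
its parts inside and outside $\mathbb{S}^1$. By the standing assumptions, for
$r>1$ close to $1$ there are quasiconformal maps $\phi_j$ of $\mathbb{A}$ onto
disjoint open sets $U_j\subset\Rs$ such that
\[
 \phi_j(\mathbb{S}^1)=\Gamma_j,\qquad \phi_j(\mathbb{A}^-)\subset\riem_1,\qquad
 \phi_j(\mathbb{A}^+)\subset\riem_2 .
\]
In particular $\riem_k$ is the interior of a compact topological surface with
boundary. Also $\Gamma$ has area zero, so $L^2_{0,1}(\riem_1)$ consists exactly of
the elements of $L^2_{0,1}(\Rs)$ which vanish on $\riem_2$.

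\begin{lemma}\label{le:collar}
The following hold.
\begin{enumerate}
\item Every $f\in\E(\riem_2)$ extends to an element of $\E(\Rs)$.
\item $C_c^\infty(\riem_1)$ is dense in $\E_0$ with respect to $\|du\|$.
\item Every class in $H^1(\riem_2)$ contains a smooth closed form in
$L^2(\riem_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\rho\in C_c^\infty(\mathbb{A})$ equal to $1$ near $\mathbb{S}^1$.

(1) By (F3) and (F2), $f\circ\phi_j\in W^{1,2}(\mathbb{A}^+)$. Extend it to
$\mathbb{A}^-$ by $\rho(\zeta)\,f(\phi_j(1/\overline{\zeta}))$. Near the circle
this is the even reflection, so the result $f_j$ lies in $W^{1,2}(\mathbb{A})$. It
vanishes near the inner boundary of $\mathbb{A}$. Now extend $f$ by
$f_j\circ\phi_j^{-1}$ on each $U_j$ and by zero on the rest of $\riem_1$. By (F3)
this function is in $\E(\Rs)$.

(2) Let $u\in\E_0$ and $v_j=\rho\cdot(u\circ\phi_j)\in W^{1,2}(\mathbb{C})$. Then
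$u-\sum_j v_j\circ\phi_j^{-1}$ has compact support in $\riem_1$. Since $v_j$
vanishes outside the unit disk, the dilates $v_j(t\zeta)$ have compact support in
$\mathbb{A}^-$ for $t>1$ close to $1$. They tend to $v_j$ in $W^{1,2}$ as
$t\searrow1$. By (F3), $u$ is therefore a limit of Sobolev functions with compact
support in $\riem_1$, and these can be mollified.

(3) Let $\riem'=\riem_2\cup U_1\cup\cdots\cup U_n$. Moving radially in the
collars shows that the inclusion $\riem_2\subset\riem'$ is a homotopy
equivalence. So every class is represented by the restriction of a smooth closed
form on $\riem'$. This restriction is in $L^2$ because $\riem_2$ is relatively
compact in $\riem'$.
\end{proof}

\subsection{Hodge decompositions}

For $u\in\E(\Rs)$ we have
\begin{equation}\label{eq:isometry}
 \|\partial u\|^2-\|\dbar u\|^2=i\iint_{\Rs}du\wedge d\overline{u}=0,
\end{equation}
by Stokes' theorem for smooth $u$ and by density in general. In particular
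$\dbar u$ determines $u$ up to a constant.

\begin{lemma}\label{le:Hodge}
There are orthogonal decompositions
\[
 L^2_{0,1}(\Rs)=\dbar\E(\Rs)\oplus\Abar{\Rs},\qquad
 L^2_{0,1}(\riem_1)=\dbar\E_0\oplus\Abar{\riem_1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:isometry} and (F2), $\dbar$ is bounded below on the Sobolev functions
with mean zero over $\riem_2$. Hence $\dbar\E(\Rs)$ and $\dbar\E_0$ are closed.
They are thus the closures of $\dbar C_c^\infty(U)$ for $U=\Rs$ and, by Lemma
\ref{le:collar}(2), for $U=\riem_1$. A form in $L^2_{0,1}(U)$ is orthogonal to
$\dbar C_c^\infty(U)$ if and only if it is weakly closed, which by (F1) means that
it is anti-holomorphic.
\end{proof}

\section{Schiffer operators and the $\dbar$-equation}\label{se:Schiffer}

\subsection{Definition of the Schiffer operators}

Green's function $\mathscr{G}(w;z,q)$ is harmonic in $w$ on $\Rs\setminus\{z,q\}$,
with singularities $-\log|w-z|$ and $\log|w-q|$ in local coordinates. The form
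$\partial_w\mathscr{G}$ does not depend on the additive normalization of
$\mathscr{G}$, and is smooth in $(w,z)$ for $w\neq z,q$. The Schiffer kernel
\[
 L_{\Rs}(z,w)=\frac{1}{\pi i}\,\partial_z\partial_w\mathscr{G}(w;z,q)
\]
is independent of $q$ and holomorphic off the diagonal; see \cite{Royden,SchSp}.

\begin{definition}
For $\omega\in L^2_{0,1}(\riem_1)$ let
\[
 \mathbf{T}\omega(z)=\iint_{\riem_1}L_{\Rs}(z,w)\wedge_w\omega(w),\qquad
 z\in\riem_2 .
\]
The operator $\T$ is the restriction of $\mathbf{T}$ to $\Abar{\riem_1}$. The
operator $\Sbar:\Abar{\riem_1}\rightarrow\Abar{\Rs}$ is orthogonal projection in
$L^2(\Rs)$, that is, integration over $\riem_1$ against the conjugate Bergman
kernel of $\Rs$. Restriction from $\Abar{\Rs}$ to $\Abar{\riem_k}$ is denoted by
$\Rbar_k$.
\end{definition}

\begin{lemma}\label{le:T}
Let $\omega\in L^2_{0,1}(\riem_1)$, and write $\omega=\dbar u+\oeta$ on $\Rs$ with
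$u\in\E(\Rs)$ and $\oeta\in\Abar{\Rs}$. Then
\begin{equation}\label{eq:T}
 \mathbf{T}\omega=-\partial u\qquad\text{and}\qquad
 \mathbf{T}\omega+\oeta=-du\qquad\text{on }\riem_2 .
\end{equation}
In particular $\T$ maps $\Abar{\riem_1}$ into $\A(\riem_2)$ with norm at most one.
\end{lemma}

\begin{proof}
Suppose first that $\omega$ is smooth with compact support in $\riem_1$, so that
$u$ is smooth. Take distinct $z,q\in\riem_2$. Away from these points we have, in
the variable $w$,
\[
 \partial_w\mathscr{G}\wedge\omega
 =d\left(\mathscr{G}\,\oeta-u\,\partial_w\mathscr{G}\right).
\]
Apply Stokes' theorem on $\Rs$ with disks of radius $\varepsilon$ about $z$ and
$q$ removed. The term $\mathscr{G}\,\oeta$ contributes
$O(\varepsilon|\log\varepsilon|)$, and $\partial_w\mathscr{G}$ has simple poles
with residues $-1/2$ at $z$ and $1/2$ at $q$. In the limit we get
\[
 \frac{1}{\pi i}\iint_{\riem_1}\partial_w\mathscr{G}(w;z,q)\wedge_w\omega(w)
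 =u(q)-u(z).
\]
Applying $\partial_z$ under the integral gives $\mathbf{T}\omega=-\partial u$.

For general $\omega$, approximate in $L^2(\riem_1)$ by forms of this kind. The
forms $\mathbf{T}\omega$ converge locally uniformly on $\riem_2$, since the kernel
is bounded away from the diagonal. The forms $\partial u$ converge in $L^2$, since
$\|\partial u\|=\|\dbar u\|\leq\|\omega\|$. This proves the first identity and the
bound. The second identity follows because $\oeta=-\dbar u$ on $\riem_2$.
\end{proof}

\subsection{Construction of preimages}

The main step is the following converse of \eqref{eq:T}.

\begin{proposition}\label{pr:preimage}
Let $\beta\in\A(\riem_2)$ and $\oeta\in\Abar{\Rs}$, and suppose that
$\beta+\oeta=-df$ on $\riem_2$. Then $f$ has exactly one extension $u\in\E(\Rs)$
for which $\oa=\dbar u+\oeta$ belongs to $\Abar{\riem_1}$. This form satisfies
$\T\oa=\beta$ and $\Sbar\oa=\oeta$.
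\end{proposition}

\begin{proof}
By Lemma \ref{le:collar}(1) extensions $u$ exist, and they form a coset of $\E_0$.
Since $\dbar f=-\oeta$, the forms $\dbar u+\oeta$ vanish on $\riem_2$. They
therefore make up a coset of $\dbar\E_0$ in $L^2_{0,1}(\riem_1)$. By Lemma
\ref{le:Hodge} this coset contains exactly one element $\oa$ of $\Abar{\riem_1}$.
It determines $u$, because $\dbar$ is injective on $\E_0$. Finally
$\Sbar\oa=\oeta$ by Lemma \ref{le:Hodge}, and $\T\oa=-\partial f=\beta$ by Lemma
\ref{le:T}.
\end{proof}

\section{Cohomology and index theorems}\label{se:main}

\subsection{The exact sequence}

With brackets denoting the cohomology class on $\riem_2$, set
\[
 \mathbf{M}\oa=(\T\oa,\Sbar\oa),\qquad
 \mathbf{Q}(\beta,\oeta)=[\beta+\Rbar_2\oeta].
\]
For a locally constant function $f$ on $\riem_2$, let $\mathbf{N}f$ be the form
$\oa$ given by Proposition \ref{pr:preimage} with $\beta=0$ and $\oeta=0$. By
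uniqueness, $\mathbf{N}$ is linear and vanishes on constants.

\begin{theorem}\label{th:sequence}
The following sequence is exact:
\[
 0\longrightarrow H^0(\riem_2)/\mathbb{C}\xrightarrow{\ \mathbf{N}\ }
 \Abar{\riem_1}\xrightarrow{\ \mathbf{M}\ }\A(\riem_2)\oplus\Abar{\Rs}
 \xrightarrow{\ \mathbf{Q}\ }H^1(\riem_2)\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
If $\mathbf{N}f=\dbar u$ is zero, then $u$ is constant, and so is $f$. Thus
$\mathbf{N}$ is injective.

Proposition \ref{pr:preimage} gives $\mathbf{M}\mathbf{N}=0$. Conversely, if
$\mathbf{M}\oa=0$, then $\oa=\dbar u$ with $du=0$ on $\riem_2$ by \eqref{eq:T}.
Hence $\oa=\mathbf{N}(u|_{\riem_2})$.

We have $\Img\mathbf{M}\subseteq\Ker\mathbf{Q}$ by \eqref{eq:T}, and the reverse
inclusion is Proposition \ref{pr:preimage}.

To see that $\mathbf{Q}$ is onto, represent a given class by a smooth closed form
$\theta\in L^2(\riem_2)$, using Lemma \ref{le:collar}(3). Extend its $(0,1)$ part
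by zero and decompose it on $\Rs$ as $\dbar u+\oeta$. On $\riem_2$ the function
$u$ is smooth, and $\beta=\theta-du-\oeta$ is a closed $L^2$ form of type $(1,0)$.
So $\beta\in\A(\riem_2)$ and $\mathbf{Q}(\beta,\oeta)=[\theta]$.
\end{proof}

\subsection{Kernel and image of $\T$}

As in \cite{SS}, let $\mathfrak{A}^-(\riem_2)$ consist of the forms in
$\A(\riem_2)$ which are cohomologous to an element of $\Rbar_2\Abar{\Rs}$, and let
$[\Rbar_1\Abar{\Rs}]^\perp$ be the orthogonal complement in $\Abar{\riem_1}$. Set
\[
 \overline{V}=\{\oeta\in\Abar{\Rs}:\Rbar_2\oeta\text{ is exact}\},\qquad
 \overline{W}_1=\{\overline{\mu}\in\Rbar_1\Abar{\Rs}:
 \Sbar\overline{\mu}\in\overline{V}\}.
\]

\begin{theorem}\label{th:kernel_image}
Let $c$ be the number of components of $\riem_2$.
\begin{enumerate}
\item $\Img\T=\mathfrak{A}^-(\riem_2)$.
\item $\Sbar$ maps $\Ker\T$ onto $\overline{V}$ with kernel of dimension $c-1$,
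and maps $\overline{W}_1$ isomorphically onto $\overline{V}$. In particular, if
$\riem_2$ is connected then $\Ker\T\cong\overline{W}_1$.
\item $\T$ maps $[\Rbar_1\Abar{\Rs}]^\perp$ onto $\A^{\mathrm e}(\riem_2)$ with
kernel of dimension $c-1$. If $\riem_2$ is connected, this restriction is a
bounded isomorphism with bounded inverse.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{th:sequence}, a pair $(\beta,\oeta)$ has the form
$(\T\oa,\Sbar\oa)$ if and only if $\beta+\Rbar_2\oeta$ is exact, and
$\Ker\T\cap\Ker\Sbar$ has dimension $c-1$. Letting $\oeta$ vary gives (1).

Taking $\beta=0$ gives the first claim of (2). For the second, note that
$(\Sbar\Rbar_1\oeta,\oeta)=\|\Rbar_1\oeta\|^2$ is positive for $\oeta\neq0$. Since
$\Abar{\Rs}$ is finite-dimensional, $\Sbar$ maps $\Rbar_1\Abar{\Rs}$ bijectively
onto $\Abar{\Rs}$, and hence $\overline{W}_1$ bijectively onto $\overline{V}$.

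Taking $\oeta=0$ gives (3), because $\Ker\Sbar=[\Rbar_1\Abar{\Rs}]^\perp$ by the
definition of $\Sbar$. Periods are continuous on $\A(\riem_2)$, so
$\A^{\mathrm e}(\riem_2)$ is closed, and the inverse is bounded by the open
mapping theorem.
\end{proof}

\subsection{The inverse in terms of overfare}

Proposition \ref{pr:preimage} already describes the inverse in Theorem
\ref{th:kernel_image}(3). Here we check that it agrees with the formula of
\cite{SS}, which is stated in terms of boundary values. The rest of the paper
does not depend on this subsection.

We recall the definitions. Let $\sigma$ map an annulus $\{s<|\zeta|<1\}$
conformally onto a one-sided neighbourhood of $\Gamma_j$ in $\riem_k$, and extend
to a homeomorphism of $\mathbb{S}^1$ onto $\Gamma_j$. The \emph{conformally
non-tangential} (CNT) boundary value of a function $h$ at $\sigma(\zeta_0)$ is the
non-tangential limit of $h\circ\sigma$ at $\zeta_0\in\mathbb{S}^1$. A \emph{null
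set} is the image under $\sigma$ of a Borel subset of $\mathbb{S}^1$ of
logarithmic capacity zero. For harmonic $h\in\E(\riem_2)$, the \emph{overfare}
$\mathbf{O}_{2,1}h$ is the harmonic function in $\E(\riem_1)$ which has the CNT
boundary values of $h$ outside a null set. For connected $\riem_2$ one sets
$\mathbf{O}^{\mathrm e}_{2,1}dh=d\,\mathbf{O}_{2,1}h$. Lastly,
$\overline{\mathbf{P}}_1$ takes a harmonic form on $\riem_1$ to its
anti-holomorphic part.

We need two more classical facts.
\begin{enumerate}
\item[(F4)] If $u\in W^{1,2}_{\mathrm{loc}}$ on a planar domain, then for every
$p$ outside a Borel set of logarithmic capacity zero there is a number $u^*(p)$
such that the mean of $|u-u^*(p)|$ over the disk $B(p,t)$ tends to zero with $t$
\cite[Section 6.2]{AH}.
\item[(F5)] Quasiconformal maps extend by reflection in circles
\cite[Chapter I]{LV}. They are locally quasisymmetric and locally H\"older
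continuous \cite[Chapter 3]{AIM}. By H\"older continuity, they and their inverses
preserve sets of logarithmic capacity zero.
\end{enumerate}

\begin{lemma}\label{le:CNT}
If $u\in\E(\Rs)$ is harmonic on $\riem_1\cup\riem_2$, then
$u|_{\riem_1}=\mathbf{O}_{2,1}(u|_{\riem_2})$.
\end{lemma}

\begin{proof}
Work in a conformal chart containing $\Gamma_j$, and take $\sigma$ as above on
either side. The quasiconformal map $\phi_j^{-1}\circ\sigma$ preserves
$\mathbb{S}^1$, so it extends across $\mathbb{S}^1$ by reflection. Hence $\sigma$
extends quasiconformally to a neighbourhood of $\mathbb{S}^1$. By (F5), the
exceptional set in (F4) meets $\Gamma_j$ in a set which is null from both sides.

Let $p=\sigma(\zeta_0)$ be any other point of $\Gamma_j$, and let $z=\sigma(\zeta)$
with $\zeta\rightarrow\zeta_0$ non-tangentially. Then
$|\zeta-\zeta_0|\leq C|\zeta-\xi|$ for all $\xi\in\mathbb{S}^1$. By quasisymmetry
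there is a $\delta\in(0,1)$ such that $B(z,\delta|z-p|)$ misses $\Gamma$ once $z$
is close to $p$. The mean value property on this disk gives
\[
 |u(z)-u^*(p)|\leq\frac{1}{\pi\delta^2|z-p|^2}
 \iint_{B(p,2|z-p|)}|u-u^*(p)|\,dA\longrightarrow0 .
\]
So the CNT boundary values at $p$ from both sides equal $u^*(p)$.
\end{proof}

\begin{theorem}\label{th:inverse}
If $\riem_2$ is connected, then the inverse of
$\T:[\Rbar_1\Abar{\Rs}]^\perp\rightarrow\A^{\mathrm e}(\riem_2)$ is
$-\overline{\mathbf{P}}_1\mathbf{O}^{\mathrm e}_{2,1}$.
\end{theorem}

\begin{proof}
Let $\Sbar\oa=0$, so that $\oa=\dbar u$ with $u\in\E(\Rs)$. Then $u$ is harmonic
on $\riem_1$ and holomorphic on $\riem_2$, where $\T\oa=-du$. By Lemma
\ref{le:CNT},
\[
 -\overline{\mathbf{P}}_1\mathbf{O}^{\mathrm e}_{2,1}\T\oa
 =\overline{\mathbf{P}}_1\,d(u|_{\riem_1})=\oa. \qedhere
\]
\end{proof}

\subsection{Fredholm index of $\T$}

\begin{theorem}\label{th:index}
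The operator $\T$ is Fredholm, and
\[
 \Index(\T)=\chi(\riem_2)+g-1=\tfrac12\left(\chi(\riem_2)-\chi(\riem_1)\right)
 =-\Index(\mathbf{T}_{2,1}).
\]
If $\riem_1$ and $\riem_2$ are connected, of genus $g_1$ and $g_2$, the index of
$\T$ is $g_1-g_2$. If $\riem_1$ consists of $n$ disks, it is $1-n-g$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:sequence}, the bounded operator $\mathbf{M}$ is Fredholm of
index
\[
 \dim H^0(\riem_2)-1-\dim H^1(\riem_2)=\chi(\riem_2)-1 .
\]
The operator $\T$ is $\mathbf{M}$ followed by the projection of
$\A(\riem_2)\oplus\Abar{\Rs}$ onto its first summand, and this projection has
index $g$. Indices add, which gives the first equality. The second follows from
$\chi(\riem_1)+\chi(\riem_2)=2-2g$, and the third by symmetry. In the connected
case $\chi(\riem_k)=2-2g_k-n$. In the case of disks $\chi(\riem_2)=2-2g-n$.
\end{proof}

Theorems \ref{th:kernel_image}, \ref{th:inverse} and \ref{th:index} contain the
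statements (a)--(c) of the introduction. We end by showing that, unlike the index,
the dimensions of the kernel and cokernel can change when the curves are moved by
a diffeomorphism.

\begin{example}
Let $D$ be a small round disk in a torus $X=\mathbb{C}/\Lambda$. Let
$F:\Rs\rightarrow X$ be a double cover branched over four points of $D$, with
non-trivial monodromy along some loop outside the closure of $D$. Then
$\Gamma=F^{-1}(\partial D)$ consists of two analytic curves. Both
$\riem_2=F^{-1}(D)$ and the complementary piece $\riem_1$ are connected with Euler
characteristic $-2$. Thus $g_1=g_2=1$, $g=3$, and the index is zero. By Theorem
\ref{th:kernel_image}(2), the kernel and cokernel of $\T$ have the same dimension
as the space of forms in $\A(\Rs)$ which are exact on $\riem_2$.

Choose a canonical homology basis of $\Rs$ with $a_1,b_1$ in $\riem_1$, with
$a_2,b_2$ in $\riem_2$, and with $a_3=\Gamma_1$. The homology of $\riem_2$ is
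generated by $a_2,b_2,a_3$. The non-zero form $\eta=F^*dz$ is exact on $\riem_2$.
A holomorphic form on $\Rs$ is determined by its $a$-periods. Hence the forms with
zero periods on $a_2$ and $a_3$ are the multiples of $\eta$, and
$\int_{a_1}\eta\neq0$. So the kernel and cokernel are one-dimensional.

Now let $\tau$ be a smooth Dehn twist about a simple closed curve homologous to
$a_1+a_2$. The curves $\tau(\Gamma)$ are smooth, hence quasicircles, and they give
a topologically equivalent configuration. The homology of $\tau(\riem_2)$ is
generated by curves homologous in $\Rs$ to $a_2$, $a_3$ and $b_2\pm(a_1+a_2)$. A
form in $\A(\Rs)$ which is exact on $\tau(\riem_2)$ must again be a multiple of
$\eta$. But the period of $\eta$ on the third curve is $\pm\int_{a_1}\eta\neq0$.
For this configuration the kernel and cokernel are therefore zero.
\end{example}

\end{document}
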